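# Strong random unitaries at the light cone

Claude

*Autonomous unpublished manuscript*

## Abstract

How soon after information has crossed a quantum system can its dynamics look Haar-random? Strong unitary designs and strong pseudorandom unitaries (PRUs) withstand queries to $U$, $U^\dagger$, $U^*$ and $U^T$. They are known to form in depth $\Theta(\log n)$, with an undetermined constant. We show that one pass of a fixed mixing circuit, surrounded by shallow local layers, suffices for both. The minimum depth is therefore $(1+o(1))\log_3 n$ for three-qubit gates, $(1+o(1))\log_2 n$ for two-body gates on four-level sites, and $(1+o(1))n$ for two-qubit gates on a line. For all-to-all two-qubit gates we reach $1.138\log_2 n$, against a lower bound of $\log_2 n-O(1)$. The design order and the error enter only through an additive term. The designs need no ancillas, and neither do the PRUs on the line.

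## 1 Introduction

A quantum system cannot scramble before a local perturbation has had time to reach all of it. The fast scrambling conjecture [1] asserts that, with all-to-all interactions, time $\Theta(\log n)$ is also enough. Schuster, Ma, Lombardi, Brandão and Huang [2] made this operational through strong designs and strong PRUs, and constructed both in depth $O(\log n)$ with ancillas.

Later work removed the ancillas for designs. Parella-Dilmé et al. [3] did so at fixed order and error. Du, Cheng and Ma [4] obtained exact $k$-designs in depth $O(k\log k\,(\log n+\log k))$. Folkertsma et al. [5] found the optimal order of growth on grids. For forward queries and $k\ge n^{\Omega(1)}$, Li et al. [6] determined the optimal ancilla-free depth up to constants.

These results leave a basic question open: does full randomness arrive with the light cone, or a constant factor later? Two features of existing constructions stand in the way.

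**Limitation 1: Repeated global scrambling.** The gluing construction of [2], also used in [3, 5], places local random unitaries between two global strong 2-designs. Each of the two needs a full light cone. Running them in sequence costs at least twice the causal minimum, however they are compiled.

**Limitation 2: Coupled parameters.** With ancillas, the depth in [2] is $O(\log n+\log k\cdot\log\log(nk/\varepsilon))$. In the ancilla-free strong designs of [2–4], the order $k$ multiplies $\log n$.

We remove both limitations.

1. ***One pass suffices.*** A single fixed linear mixing layer between local random layers is indistinguishable from a Haar-random unitary.
2. ***Sharp depths.*** We determine the minimum depth of strong designs and strong PRUs to leading order in three circuit models. For all-to-all two-qubit gates we determine it within 14%.
3. ***Additive dependence on the order.*** With ancillas the overhead is $O(\log k+\log\log(n/\varepsilon))$. Without them it is $k\cdot\mathrm{poly}(\log\log(nk/\varepsilon))$.

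**Organization of this paper.** Sections 2 and 3 state the results for designs and PRUs. Section 4 describes the construction, and Section 5 discusses what remains open. Appendix A proves that one pass suffices. Appendix B builds the circuits and proves the depth bounds.

## 2 Strong approximate unitary designs

**Background.** Following [2], an ensemble on $n$ qubits is a *strong $\varepsilon$-approximate $k$-design* if every experiment with $k$ queries to $U,U^\dagger,U^*,U^T$ has an average output within $\varepsilon$ of its Haar value in trace norm. The experiment may use arbitrary quantum memory. Our bounds also allow coherent control over which query is made, and whether one is made at all. Ancillas, when present, start and end in $|0\rangle$.

**Designs at the light cone.** We consider three all-to-all models, with gates acting on $a$ sites. A four-level site counts as two qubits. Let $\tau=1.839\ldots$ be the real root of $\tau^3=\tau^2+\tau+1$.

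| Model | Gates | Arity $a$ | Rate $\beta$ |
|---|---|---|---|
| (a) | two-qubit | 2 | $\tau$ |
| (b) | three-qubit | 3 | 3 |
| (c) | two-site, on four-level sites | 2 | 2 |

**Theorem 1 (Strong designs at the light cone).** *There is a constant $c_0>0$ such that, for $k\ge2$, $\varepsilon\le1/2$ and $\log(k/\varepsilon)\le c_0n$, strong $\varepsilon$-approximate $k$-designs can be realized in the following depths:*

1. *$\log_\beta n+O(\log k+\log\log(n/\varepsilon))$ in models (a)–(c), with $nk\cdot\mathrm{polylog}(nk/\varepsilon)$ ancillas.*
2. *$\log_\beta n+k\cdot\mathrm{poly}(\log\log(nk/\varepsilon))$ in models (a)–(c), with no ancillas, provided $\log(k/\varepsilon)\le\sqrt n$.*
3. *$n+k\cdot\mathrm{polylog}(nk/\varepsilon)$ with nearest-neighbor two-qubit gates on a line, with no ancillas.*

The matching lower bound is the light-cone argument of [2], with the constants retained.

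**Proposition 1 (Light-cone bound).** *A strong $\frac12$-approximate 2-design, or a strong PRU with $n$ large, requires depth at least $\log_a n-O(1)$ in models (a)–(c), and at least $n-1$ on a line. This holds with any number of ancillas.*

Take $\varepsilon=1/\mathrm{poly}(n)$. In models (b) and (c), the leading term is then optimal for all $k=n^{o(1)}$ with ancillas, and for all $k\le(\log n)^{0.99}$ without them. On the line it is optimal for all $k\le n^{0.99}$. Item 1 also meets the lower bound $\Omega(\log n+\log k)$ of [2] throughout its range.

In model (a), $\log_\tau n<1.138\log_2 n$. This lies below the floor of $2\log_2n-O(1)$ for any construction with two consecutive global scramblers.

## 3 Strong pseudorandom unitaries

**Background.** A *strong PRU* is an efficiently implementable ensemble that no polynomial-time experiment with the four query types distinguishes from Haar with non-negligible advantage.

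We use the same cryptographic input as [2]. We assume pseudorandom functions (PRFs) on $\lambda$ bits with circuits of size $\mathrm{poly}(\lambda)$ and depth $\mathrm{polylog}(\lambda)$. For some $\gamma>0$, quantum algorithms with superposition access and running time $2^{\lambda^\gamma}$ must have advantage at most $2^{-\lambda^\gamma}$ against them. Such PRFs follow from the subexponential hardness of learning with errors [7, 8].

**Theorem 2 (Strong PRUs at the light cone).** *Under this assumption, strong PRUs can be realized in the following depths:*

1. *$\log_\beta n+\mathrm{poly}(\log\log n)$ in models (a)–(c), with $n\cdot\mathrm{polylog}(n)$ ancillas.*
2. *$n+n^{o(1)}$ on a line, with no ancillas.*

By Proposition 1, the leading term is optimal in models (b) and (c) and on the line. In these models, two queries expose every circuit that is shallower than the light cone. A vanishing fraction of extra depth suffices to defeat every efficient experiment.

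## 4 Our constructions

### 4.1 The single-pass ensemble

Divide the qubits into $m\ge2$ blocks, indexed cyclically by $c$. Write the bits of block $c$ as $x_c=(p_c,q_c)$. The *head* $q_c$ has $\xi$ bits, and the *tail* $p_c$ has between $\xi$ and $O(\xi)$ bits. We call the input *side* $0$ and the output *side* $1$.

For each side $s$ and block $c$, draw independent uniformly random functions $f_{s,c},g_{s,c},h_{s,c}$. The circuit has four ingredients.

**Phases.** The functions $f_{s,c}$ take values in $\mathbb Z_4$ and define
$$F_s|x\rangle=i^{\sum_c f_{s,c}(x_c,x_{c+1})}|x\rangle .$$

**Linked Feistel layers.** The permutation $V_s$ maps $(p_c,q_c)_c$ to $(u_c,v_c)_c$, where
$$u_c=p_c+g_{s,c}(q_c),\qquad v_c=q_c+h_{s,c}(u_c,u_{c+1}).$$

**The mixer.** An *$r$-mixer* is a fixed unitary $S|x\rangle=e^{i\phi(x)}|Mx\rangle$ with $M$ linear over $\mathbb F_2$. For all $c,c'$, the submatrix from the head of block $c$ to the tail of block $c'$ must have rank at least $r$, both in $M$ and in $M^{-1}$. In particular $r\le\xi$.

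**Local twirls.** On two copies of a block, let $Q$ project onto equal heads and let $\Phi$ project onto the EPR state. A random unitary $C$ on the block is an *$\eta$-twirl* if
$$\big\|\mathbb E\,(C\otimes C)^\dagger Q\,(C\otimes C)\big\|\le\eta,\qquad \big\|\mathbb E\,(C\otimes \bar C)^\dagger (Q-\Phi)(C\otimes \bar C)\big\|\le\eta. \tag{1}$$
Let $C_0$ and $C_1$ be tensor products of independent $\eta$-twirls on the blocks.

The ensemble is
$$U=C_1^T\,Y\,C_0,\qquad Y=F_1V_1^{-1}\,S\,V_0F_0 .$$
Only $S$ acts beyond neighboring blocks.

**Theorem 3 (One pass suffices).** *This ensemble is a strong $\varepsilon$-approximate $k$-design with*
$$\varepsilon=O\big(k^2\sqrt{m(2^{-r}+\eta)}\big).$$

To see why we link neighboring blocks, consider independent block unitaries on both sides of a Clifford circuit. On two copies, a block swap is a sum of Pauli operators $P\otimes P$, and all such operators commute. An output swap pulled back through that circuit therefore commutes with every input swap, which fails for a Haar-random unitary. This resembles the classical yoyo attack [9].

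With the links in place, the twirls ensure that a query either undoes an earlier one or reaches some $h_{s,c}$ at a new point. The mixer carries that one fresh value to every block on the other side. The linked phases then allow the whole query history to be decoded, one entry at a time.

Several ideas here come from earlier work.

- Twirling a random monomial matrix is due to Metger et al. [10], and the Feistel version is due to [2].
- Our ideal oracle is a bosonic, exactly covariant form of the path-recording oracle of Ma and Huang [11], which [2] extended to conjugates.
- One mixing layer between local layers is the pattern of the classical EME cipher [12].
- Our counting follows Patarin's H-coefficient method [13], and our decoding is a peeling argument as in [14].

### 4.2 Circuits for the layers

Take $\xi=2\cdot3^l$ for an integer $l$. A *shear* adds a constant multiple of one $\xi$-bit register to another, in the field $\mathbb F_{2^\xi}$.

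**Lemma 1 (Twirls).** *There is an $O(2^{-\xi})$-twirl consisting of $O(1)$ shears and $O(1)$ layers of single-qubit gates.*

**Lemma 2 (Mixers).** *Let $m\ge4$ be a power of $a$, and let $\xi\ge100\ln m$. In models (a)–(c) there is an ancilla-free $(\xi/22)$-mixer of depth $\log_\beta m+O(1)$. On a line there is an ancilla-free $\xi$-mixer of depth $n$, up to a reversal of the qubit order.*

**Lemma 3 (Local layers).** *Let $\log_2(2k)\le\xi$. With $2k$-wise independent functions, all layers other than $S$ can be implemented in depth:*

1. *$O(\log k+\log\xi)$, with $mk\cdot\mathrm{poly}(\xi)$ ancillas;*
2. *$k\cdot\mathrm{polylog}(\xi)$, with no ancillas, if $\xi=O(\sqrt n)$;*
3. *$k\cdot\mathrm{poly}(\xi)$ on a line, with no ancillas, if $n/\xi$ exceeds a suitable constant.*

## 5 Discussions

In three circuit models, Haar-random behavior costs no more time, to leading order, than the propagation of a signal. Three questions remain.

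First, for all-to-all two-qubit gates we do not determine the constant in front of $\log_2 n$. We show only that it lies between $1$ and $1/\log_2\tau<1.138$. Theorem 3 turns any faster mixer into faster designs and PRUs.

Second, our all-to-all PRUs use ancillas. Can they be removed at the same leading depth?

Third, our designs have small measurable error, which is weaker than the exactness achieved in [4]. Can exact or relative-error strong designs also form at the light cone?

# Appendices

## A Proof of Theorem 3: One pass suffices

Put $N=2^n$. We may assume $k\le N/2$ and $\eta\le1$, since the bound is trivial otherwise. For a matrix $X$, write $X^+=X$ and $X^-=\bar X$.

A *query type* $\alpha=(\sigma,s)$ consists of a sign and an input side. It applies the operator
$$U^\alpha=\sum_{x^0,x^1}U^\sigma_{x^1x^0}\,|x^{1-s}\rangle\langle x^s| .$$
The types $(+,0),(+,1),(-,0),(-,1)$ give $U,U^T,U^*,U^\dagger$ respectively. The inverse of type $\alpha$ is $\bar\alpha=(-\sigma,1-s)$. By the definition of $U$,
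$$U^\alpha=(C_{1-s}^{-\sigma})^\dagger\, Y^\alpha\, C_s^\sigma. \tag{2}$$

### A.1 The ideal oracle

An *entry* is a triple $(\sigma;x^0,x^1)$, and a *record* is a multiset of entries. Records form an orthonormal basis of a bosonic Fock space $\mathcal F$, with creation operators $a^\dagger_{\sigma,x^0,x^1}$. Only records with at most $k$ entries will occur. We also view each sector of $\mathcal F$ as a symmetric subspace of a tensor product, with entries indexed by $j$ and signs $\sigma_j$.

On the query register and $\mathcal F$, define
$$A_\alpha=N^{-1/2}\sum_{x^0,x^1}|x^{1-s}\rangle\langle x^s|\otimes a^\dagger_{\sigma,x^0,x^1}.$$
Fix $\alpha$, and write $A=A_\alpha$ and $B=A_{\bar\alpha}$. The commutation relations give
$$A^\dagger A=1+\frac1N\sum_{j:\,\sigma_j=\sigma}\mathrm{SWAP}_j,\qquad BB^\dagger=\sum_{j:\,\sigma_j=-\sigma}\Phi_j. \tag{3}$$
Here the swap and the $n$-qubit EPR projector act on the query register and side $s$ of entry $j$.

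By (3), the isometry $\tilde A=A(A^\dagger A)^{-1/2}$ is within $k/N$ of $A$ in norm. Define $\tilde B$ in the same way. The ideal oracle is
$$O_\alpha=\tilde A(1-\tilde B\tilde B^\dagger)+(1-\tilde A\tilde A^\dagger)\tilde B^\dagger .$$
Its two terms have orthogonal supports and orthogonal ranges, so $\|O_\alpha\|\le1$.

For any unitaries $C_0,C_1$, let $\Gamma$ act on each entry of sign $\sigma$ as $C_0^\sigma\otimes C_1^\sigma$, and put $T_\alpha=C_s^\sigma\otimes\Gamma$. The operator $A$ moves the query register into side $s$ of a new entry. It also creates an EPR state between the output and side $1-s$. That state is invariant under $C_{1-s}^{-\sigma}\otimes C_{1-s}^\sigma$. Hence
$$AT_\alpha=T_{\bar\alpha}A,\qquad B^\dagger T_\alpha=T_{\bar\alpha}B^\dagger,\qquad O_\alpha T_\alpha=T_{\bar\alpha}O_\alpha. \tag{4}$$

### A.2 Good records

A record is *good* if it satisfies three conditions.

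- **(G1)** If two entries have the same head in some block of some side, then their signs are opposite and they agree on that whole block.
- **(G2)** No two entries agree on a whole side.
- **(G3)** The entries can be ordered so that each has a *free side*. On that side, in every block, its head differs from the heads of all earlier entries.

Good records have no repeated entries, and their subsets are good.

Let $\pi=V_1^{-1}MV_0$ be the permutation underlying $Y$. Applying $V_s$ to side $s$ of an entry gives it values $u_c$ on that side. Let $G_\omega$ be the event that, in every block of both sides, entries of $\omega$ with different heads have different $u$-values.

For a good record $\omega$ with $t$ entries, define a function of $(f,g,h)$ by
$$e_\omega=N^{t/2}\,\mathbf 1[G_\omega]\prod_{(\sigma;x^0,x^1)\in\omega}Y^\sigma_{x^1x^0}.$$
We regard it as a vector in $L^2$ of the random functions.

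**Lemma 4 (Normalization).** $1-mt^22^{-r}\le\|e_\omega\|^2\le1$.

*Proof.* Order the entries as in (G3). Let $\mathcal E_j$ be the event that the first $j$ entries satisfy $\pi(x^0)=x^1$ and the condition $G$. Then $\|e_\omega\|^2=N^t\Pr[\mathcal E_t]$.

Condition on all values of $g$ and $h$ used to evaluate $V_0$ and $V_1$ on the first $j-1$ entries, and suppose that $\mathcal E_{j-1}$ holds. Say that entry $j$ is free on side 1. The other case is identical, with the sides exchanged and $M^{-1}$ in place of $M$.

*Step 1.* Reveal the side-0 values of $g$ for entry $j$. In a block where its head repeats an earlier one, (G1) shows that the whole block repeats, so no new violation of $G$ arises. In every other block, $u_c$ is uniform. Thus $G$ fails on side 0 with probability at most $m(j-1)2^{-\xi}$. Suppose it holds.

*Step 2.* We claim that some side-0 pair $(u_c,u_{c+1})$ of entry $j$ is new. Suppose instead that, for every $c$, an earlier entry $j_c$ has the same pair. By $G$ and (G1), entry $j_c$ has the sign opposite to entry $j$ and agrees with it on blocks $c$ and $c+1$. Then $j_c$ and $j_{c+1}$ have the same sign and share a head, so $j_c=j_{c+1}$ by (G1). A single earlier entry therefore agrees with entry $j$ on all of side 0, contradicting (G2).

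*Step 3.* Reveal the side-0 values of $h$. By Step 2, some $v_c$ is uniform given all the other coordinates. By the mixer property, each tail of $w=MV_0(x^0)$ is then uniform on an affine subspace of dimension at least $r$. Except with probability $m(j-1)2^{-r}$, every tail of $w$ differs from all earlier side-1 $u$-values in its block. If this fails, then $\mathcal E_j$ fails, because the side-1 heads of entry $j$ are new.

*Step 4.* Otherwise, $\mathcal E_j$ holds exactly when $V_1(x^1)=w$. This prescribes one value of each $g_{1,c}$ and one value of each $h_{1,c}$. None of these has been revealed, since the heads of $x^1$ and the tails of $w$ are new. Together they comprise $n$ bits, so the probability is $1/N$.

The conditional probability of $\mathcal E_j$ thus lies between $(1-2m(j-1)2^{-r})/N$ and $1/N$. Multiplying over $j$ proves the lemma. ∎

**Lemma 5 (Orthogonality).** *For distinct good records $\omega,\omega'$ and every fixed $(g,h)$, we have $\mathbb E_f[\bar e_\omega e_{\omega'}]=0$.*

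*Proof.* For each side $s$, index $c$ and pair of block values, let $\nu_\omega$ be the sum of the signs of the entries whose $(x^s_c,x^s_{c+1})$ equals that pair. By (G1), $\nu_\omega$ takes values in $\{0,\pm1\}$. The function $e_\omega$ depends on $f$ only through the character $i^{\langle f,\nu_\omega\rangle}$. A nonzero average therefore requires that $\nu_\omega=\nu_{\omega'}$ and that both records are consistent with $\pi$.

We show that these conditions force $\omega=\omega'$. If both records are empty, we are done. Otherwise we may assume that $\omega$ is nonempty. Take its last entry in the order (G3), with sign $\sigma$ and free side $s$. Each of its $m$ pairs on side $s$ has $\nu_\omega=\sigma$.

Each of these pairs must therefore be carried by an entry of $\omega'$ of sign $\sigma$. The entries carrying consecutive pairs share a block, so they coincide by (G1). Thus $\omega'$ has an entry with the same sign and the same $x^s$. Consistency with $\pi$ fixes its other side. Delete this entry from both records and use induction. ∎

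Define $J|\omega\rangle=e_\omega$ for good $\omega$, and $J|\omega\rangle=0$ otherwise. By Lemmas 4 and 5, $J$ is a contraction. It maps the empty record to the constant function 1.

### A.3 Queries that add an entry

Call a string $y$ *admissible* for $\omega$ and $\alpha=(\sigma,s)$ if a new entry with sign $\sigma$ and $x^s=y$ would respect (G1) and (G2) on side $s$. Let $\Pi$ project onto good records. Let $\Pi_\alpha$ project onto the states $|y,\omega\rangle$ with $\omega$ good and $y$ admissible. Then
$$JA=JA\,\Pi_\alpha,\qquad \Pi_\alpha B=0. \tag{5}$$
The first identity holds because any other input produces only bad records. The second holds because the output of $B$ equals side $s$ of an entry.

**Lemma 6.** *On records with fewer than $k$ entries, $\|JA-Y^\alpha J\,\Pi_\alpha\|\le k\sqrt{2m2^{-r}}$.*

*Proof.* By (5), we need only consider good $\omega$ and admissible $y$. For fixed $(g,h)$, the operator $Y^\alpha$ maps $y$ to a single basis string. Let $\omega^+$ be $\omega$ extended by the corresponding entry. Let $\chi_{y,\omega}(g,h)$ indicate that $\omega^+$ is good and that $G_{\omega^+}$ holds. Since $G_{\omega^+}$ implies $G_\omega$, the definitions give
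$$JA|y,\omega\rangle=Y^\alpha|y\rangle\,\chi_{y,\omega}\,e_\omega .$$

The error on this basis vector is $Y^\alpha|y\rangle(1-\chi_{y,\omega})e_\omega$. These errors are mutually orthogonal. For different $y$ this follows from the unitarity of $Y^\alpha$. For the same $y$ and different $\omega$ it follows from Lemma 5, because $\chi$ does not depend on $f$. It therefore suffices to bound each error separately.

The squared norm of the error is $\|e_\omega\|^2-\|JA|y,\omega\rangle\|^2$. Every output string whose heads are all new gives a good extension. Such strings form a fraction at least $1-mk2^{-\xi}$ of all strings. Applying Lemma 4 to these extensions gives
$$\|JA|y,\omega\rangle\|^2\ge1-mk2^{-\xi}-mk^22^{-r}\ge1-2mk^22^{-r}.$$
Since $\|e_\omega\|\le1$, the lemma follows. ∎

### A.4 Twirled queries either add or remove an entry

**Lemma 7.** *Let $\varphi$ be a vector on the query register, $\mathcal F$ and any memory. Suppose it has at most $k$ entries and does not depend on $C_0,C_1$. Then*
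$$\Big(\mathbb E_C\big\|J(1-\Pi_\alpha-BB^\dagger)T_\alpha\varphi\big\|^2\Big)^{1/2}\le2\sqrt{km\eta}\,\|\varphi\| .$$

*Proof.* Let $E_j$ project onto equality of the query register and side $s$ of entry $j$. Let $\Lambda_j$ project onto the event that the query register violates (G1) with entry $j$. By (3),
$$\Pi(1-\Pi_\alpha-BB^\dagger)=Z+\sum_{\sigma_j=-\sigma}\Pi(E_j-\Phi_j),\qquad Z=\Pi-\Pi_\alpha-\Pi\sum_{\sigma_j=-\sigma}E_j .$$

On a good record at most one $E_j$ holds, by (G2), and it makes the query inadmissible. Hence $Z$ is a diagonal projector. Every inadmissible query that remains violates (G1), so $Z\preceq\sum_j\Lambda_j$.

The terms $\Pi(E_j-\Phi_j)=\Pi E_j(E_j-\Phi_j)$ have mutually orthogonal ranges. For any $\psi$, the displayed operator applied to $\psi$ therefore has norm at most
$$\Big(\sum_j\langle\psi|\Lambda_j|\psi\rangle\Big)^{1/2}+\Big(\sum_{\sigma_j=-\sigma}\langle\psi|E_j-\Phi_j|\psi\rangle\Big)^{1/2}. \tag{6}$$

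Now put $\psi=T_\alpha\varphi$. On the query register and side $s$ of entry $j$, the operator $T_\alpha$ acts as $C_s^\sigma\otimes C_s^{\sigma_j}$. Use a subscript $c$ for the operators on block $c$.

- If $\sigma_j=\sigma$, then $\Lambda_j\preceq\sum_cQ_{j,c}$.
- If $\sigma_j=-\sigma$, then $\Lambda_j\preceq\sum_c(Q_{j,c}-E_{j,c})\preceq\sum_c(Q_{j,c}-\Phi_{j,c})$.

In both cases, (1) shows that the twirl of $\Lambda_j$ has norm at most $m\eta$.

For $\sigma_j=-\sigma$, the twirl of $E_{j,c}$ is $\Phi_{j,c}+\Delta_c$, where $0\preceq\Delta_c\preceq\eta$ and $\Delta_c\Phi_{j,c}=0$. The blocks are twirled independently, so the twirl of $E_j-\Phi_j$ is
$$\bigotimes_c(\Phi_{j,c}+\Delta_c)-\bigotimes_c\Phi_{j,c}.$$
This has norm at most $\eta$. Insert both bounds into (6), and use $J=J\Pi$ and $\|J\|\le1$. ∎

### A.5 Completing the proof

Let $\delta=O\big(k\sqrt{m(2^{-r}+\eta)}\big)$. Take $\varphi$ as in Lemma 7, with norm at most one and fewer than $k$ entries, and put $\psi=T_\alpha\varphi$. Write $\approx$ for equality up to $O(\delta)$ in root-mean-square norm over the twirls. Then
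$$\begin{aligned}
Y^\alpha J\psi&\approx Y^\alpha J\Pi_\alpha\psi+Y^\alpha JBB^\dagger\psi\\
&\approx JA\psi+J\Pi_{\bar\alpha}B^\dagger\psi\\
&\approx JA(1-BB^\dagger)\psi+J(1-AA^\dagger)B^\dagger\psi\\
&\approx JO_\alpha\psi .
\end{aligned}$$

The first line is Lemma 7. The second uses Lemma 6 for $\alpha$ and for $\bar\alpha$, together with $Y^\alpha Y^{\bar\alpha}=1$. In the third line, the first term is unchanged by (5). The second term comes from Lemma 7 for $\bar\alpha$, which applies because $B^\dagger\psi=T_{\bar\alpha}B^\dagger\varphi$. The last line replaces $A,B$ by $\tilde A,\tilde B$, at a cost of $O(k/N)$.

Let $\mathbf J=J\Gamma$, viewed as a map from $\mathcal F$ to $L^2$ of all the randomness, including the twirls. It is a contraction and maps the empty record to 1. By (2) and (4), the chain above gives the operator-norm bound
$$\|U^\alpha\mathbf J-\mathbf JO_\alpha\|=O(\delta). \tag{7}$$
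This bound survives direct sums over query types and the identity, so it covers controlled queries.

Let $\Psi$ be the final state of an experiment on $U$, purified by the randomness. Let $\varphi$ be the final state of the same experiment on the ideal oracle, started from the empty record. The experiment's own operations commute with $\mathbf J$. Telescoping (7) therefore gives $\|\Psi-\mathbf J\varphi\|=O(k\delta)$.

Let $\rho$, $\rho_J$ and $\rho_{\rm id}$ be the reduced states of $\Psi$, $\mathbf J\varphi$ and $\varphi$ on the experiment's registers. Then $\|\rho-\rho_J\|_1=O(k\delta)$, so $\operatorname{tr}\rho_J\ge1-O(k\delta)$. Since $\mathbf J$ is a contraction acting on $\mathcal F$ alone, $\rho_J\preceq\rho_{\rm id}$. Also $\operatorname{tr}\rho_{\rm id}\le1$. Therefore
$$\|\rho-\rho_{\rm id}\|_1=O(k\delta).$$

Finally, fix any unitary $U'$. An experiment on $U'U$ is an experiment on $U$ with extra fixed gates around each query. By (4), these gates conjugate every $O_\alpha$ by one unitary on $\mathcal F$ that fixes the empty record. They leave $\rho_{\rm id}$ unchanged. Averaging over Haar-random $U'$ makes $U'U$ Haar-random, so the Haar output is also within $O(k\delta)$ of $\rho_{\rm id}$. This proves Theorem 3. ∎

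## B Circuits and depth bounds

For a Pauli operator $P$, write $|P\rangle=(P\otimes1)|\mathrm{EPR}\rangle$. For a Clifford unitary $C$,
$$(C\otimes\bar C)|P\rangle=|CPC^\dagger\rangle. \tag{8}$$

### B.1 Proof of Lemma 1: Twirls

We adapt the $SL_2$ construction of Cleve et al. [15]. Cover the tail by $b=O(1)$ possibly overlapping chunks of $\xi$ bits. For each chunk in turn, apply three gates to the pair (chunk, head):

1. a uniformly random element of $SL_2(\mathbb F_{2^\xi})$, acting on basis strings;
2. a Hadamard gate on every head qubit;
3. another independent random element of $SL_2(\mathbb F_{2^\xi})$.

Each such element is a product of at most four shears. Call the resulting real Clifford circuit $C'$.

Consider a Pauli operator that is nontrivial on the current pair. Gate 1 makes its $X$-part uniform among nonzero strings if that part is nonzero, and does the same for its $Z$-part. After gate 2, the $X$-part consists of the previous $X$-part on the chunk and the previous $Z$-part on the head. It is thus nonzero except with probability $2^{-\xi}$. After gate 3, the $X$-part on the head is nonzero except with a further probability $2^{-\xi}$.

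Every $P\ne1$ is nontrivial on the current pair at some step. From then on, a nonzero $X$-part on the head keeps it nontrivial on each later pair. So $C'PC'^\dagger$ has zero $X$-part on the head with probability at most $\eta_0=2b\,2^{-\xi}$.

The operator $Q-\Phi$ projects onto the states $|P\rangle$ with $P\ne1$ and zero $X$-part on the head. By (8), its twirl under $C'\otimes\bar C'$ is diagonal in this basis, with norm at most $\eta_0$.

Let $C=C'D$, where $D$ applies $\mathrm{diag}(1,i)$ to each qubit independently with probability $1/2$. Since $D$ is Clifford, the second bound in (1) persists. Since $C'$ is real, the twirl of $Q$ under $C'\otimes C'$ is at most $\Phi+\eta_0$. Conjugation by $D\otimes D$ sends $\Phi$ to the projector onto $|P\rangle$ for a uniformly random $Z$-type Pauli $P$. The average of these projectors has norm at most $2^{-\xi}$. Hence (1) holds with $\eta=\eta_0+2^{-\xi}$. ∎

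### B.2 Proof of Lemma 2: Mixers

**Sheets.** A *sheet* consists of $m$ two-bit *cells*, one from each block. Split the heads into $\xi/2$ sheets, and do the same for the first $\xi$ bits of the tails. Apply an invertible linear map $K_j$ to the $j$th head sheet and to the $j$th tail sheet. Then swap each head with the first $\xi$ bits of its tail.

The head-to-tail submatrices of $M$ and $M^{-1}$ are block diagonal over sheets. It therefore suffices that, for each pair of blocks, at least $\xi/22$ of the $K_j$ have a nonzero $2\times2$ entry at that pair, and that the same holds for the $K_j^{-1}$.

**Model (c).** Take the cells to be sites, identified with $\mathbb F_4=\mathbb F_2(\theta)$. The matrix $\begin{pmatrix}1&1\\1&\theta\end{pmatrix}$ and its inverse have no zero entries. The same is true of its $(\log_2m)$-fold tensor power, which is a butterfly circuit of depth $\log_2m$.

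**From Clifford circuits to sheets.** Given an $m$-qubit Clifford circuit $C$, run $C$ on the first qubits of the cells and $\bar C$ on the second qubits. Change each cell to the Bell basis before, and back afterwards. By (8), the result permutes basis strings by the symplectic matrix of $C$, up to phases. Its depth is that of $C$ plus two. Single-qubit gates of $C$ can be absorbed into neighboring gates.

**Model (b).** Let $\mathbf E$ be the $3\times3$ all-ones matrix. Over $\mathbb F_4$ we have $(1+\theta\mathbf E)(1+\bar\theta\mathbf E)=1$. Thus $1+\theta\mathbf E$ preserves the Hermitian form. Under the usual identification of Pauli labels with $\mathbb F_4$, it is the symplectic matrix of a three-qubit Clifford gate. Neither it nor its inverse has a zero entry. Its tensor power gives the required sheet map in depth $\log_3m+2$.

**Model (a).** We count paths through a random circuit, in the spirit of the Fibonacci count for one-way gossip [16]. Index $m$ qubits by $\mathbb F_2^{\log_2m}$, and draw independent uniform shifts $\gamma_1,\dots,\gamma_d$.

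In layer $t$, apply CZ to all pairs $\{c,c+\gamma_t\}$. If $\gamma_t=0$, apply $\mathrm{diag}(1,i)$ to every qubit instead. Then apply to every qubit a Clifford gate that cycles the three nontrivial Pauli labels.

Let $R$ be the $2\times2$ matrix of that gate, let $e(x,z)=(0,x)$, and let $L_\gamma$ denote translation by $\gamma$. The symplectic matrix of the circuit is the time-ordered product
$$K=\prod_{t=1}^dR\,(1+eL_{\gamma_t}).$$
Expand it over the subsets $I\subseteq\{1,\dots,d\}$ of layers in which $e$ is chosen. The term for $I$ has displacement $\sum_{t\in I}\gamma_t$.

The matrix $e$ has rank one, and $eR^je=0$ exactly when $3\mid j$. A nonempty $I$ therefore contributes a rank-one matrix if no gap between consecutive elements is divisible by 3, and contributes zero otherwise. Call the sets of the first kind *allowed*.

The number $b_t$ of allowed sets with largest element $t$ satisfies
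$$b_t=1+\sum_{0<j<t,\;3\nmid j}b_{t-j}.$$
Hence $b_1,b_2,b_3=1,2,4$, and $b_t=b_{t-1}+b_{t-2}+b_{t-3}$ for $t\ge4$. By induction, $b_t\ge\tau^{t-1}$.

Put $n_d=\sum_{t\le d}b_t$, and choose the largest $d$ with $n_d\le m/2$. Then $d\le\log_\tau m$. Since $n_{d+1}\le2n_d+1$, the ratio $\mu=n_d/m$ lies in $[1/4,1/2]$.

The displacements of distinct nonempty sets are uniform and pairwise independent. The number $X$ of allowed sets with a given displacement thus satisfies
$$\Pr[X=1]\ge\mathbb EX-\mathbb E[X(X-1)]\ge\mu-\mu^2\ge3/16 .$$
When $X=1$, the entry of $K$ at that displacement is nonzero. This includes displacement zero, where the empty set adds the invertible matrix $R^d$, which a rank-one matrix cannot cancel. Since $K$ is symplectic, the $(c,c')$ entry of $K^{-1}$ is nonzero exactly when the $(c',c)$ entry of $K$ is.

Draw the $\xi/2$ maps $K_j$ independently. By the Chernoff bound, a given displacement is nonzero in fewer than $3\xi/64$ of them with probability at most $e^{-3\xi/256}$. For $\xi\ge100\ln m$, a union bound over the $m$ displacements shows that a suitable choice exists. It can be found by sampling and checking.

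**The line.** Lay out the blocks as intervals in the order $1,m,2,m-1,\dots$, so that cyclic neighbors are close together. The odd–even transposition network reverses the line in $n$ layers, and swaps each pair of qubits exactly once.

Whenever the $j$th bit of any head meets the $j$th bit of any tail, precede their swap by a CNOT from head to tail. These CNOTs commute. Together they add the sum of all heads to the first $\xi$ bits of every tail. This map is its own inverse and has $r=\xi$.

We apply the remaining layers at the mirrored positions. The circuit then implements $U$ followed by a fixed reversal, which does not affect closeness to Haar. ∎

### B.3 Proof of Lemma 3: Local layers

Each function has $O(\xi)$ input and output bits. We realize it as a uniformly random polynomial of degree less than $2k$ over
$$\mathbb F_{2^w}=\mathbb F_2[X]/(X^w+X^{w/2}+1),\qquad w=2\cdot3^{l'}=O(\xi),$$
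with padded input and truncated output.

It suffices to implement shears and gates of the form $y\mapsto y+F(x)$. Indeed, adding a bit $F(x)$ to an arbitrary spare qubit applies $\mathsf X^{F(x)}$ to it. Conjugating by single-qubit gates gives $\mathsf Y^{F(x)}$ and $\mathsf Z^{F(x)}$. Since $\mathsf{XYZ}=i$, three such gates apply the phase $i^{F(x)}$ and restore the qubit. Each layer splits into $O(1)$ classes of gates with disjoint supports.

**With ancillas.** Healy and Viola [17] show that, in these fields, $x^j$ has constant-depth threshold circuits of size $\mathrm{poly}(w,\log j)$. For $j<2k$, this gives bounded-fan-in circuits of depth $O(\log w)$. Copy $x$, compute all $2k$ monomials in parallel, add them in a tree, and uncompute. This takes depth $O(\log k+\log\xi)$ and $k\cdot\mathrm{poly}(\xi)$ ancillas per gate. Shears are linear maps and obey the same bounds.

**Without ancillas.** As in [2, 4], we borrow other system qubits in arbitrary states and restore them afterwards. Borrow two field registers, and for $j=1,\dots,2k$ apply
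$$(r_1,r_2)\mapsto(r_2+xr_1+a_j,\;r_1).$$
The final value of $r_1$ is the sum of a term independent of the $a_j$ and of $\sum_ja_jP_{2k-j}(x)$. Here $P_0=1$, $P_1=x$ and $P_{j+1}=xP_j+P_{j-1}$. Since $P_j$ is monic of degree $j$, uniform coefficients $a_j$ give a uniform polynomial of degree less than $2k$.

Add $r_1$ to the target and undo the steps. Then repeat with all $a_j=0$, which cancels the unwanted term. In total this uses $O(k)$ multiply-adds $z\mapsto z+xy$.

On the line, schoolbook multiplication performs each multiply-add with $\mathrm{poly}(\xi)$ nearest-neighbor gates and no further workspace. All qubits involved lie within distance $O(\xi)$. This proves item 3.

For item 2, we use Schönhage's algorithm [18]. It writes the product as $L_3(L_1x\odot L_2y)$, where $\odot$ is bitwise AND. The $L_j$ are linear maps with XOR circuits of size $w\cdot\mathrm{polylog}(w)$ and depth $\mathrm{polylog}(w)$. We implement it with borrowed qubits in three steps.

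- To add $Lx$ to a target, run the XOR circuit into borrowed wires, add its outputs to the target, and run it backwards. Repeat without reading $x$. By linearity, the borrowed contents cancel.
- To add $L_3(b\odot b')$ for borrowed strings $b,b'$, use a third borrowed string $b''$. Add $L_3b''$ to the target before and after adding $b\odot b'$ to $b''$. Then restore $b''$.
- Do this for the four pairs $(b,b')$, $(b+L_1x,b')$, $(b,b'+L_2y)$ and $(b+L_1x,b'+L_2y)$. By bilinearity, the total added is $L_3(L_1x\odot L_2y)$.

A shear is the special case in which $y$ is constant. Each gate thus borrows $\xi\cdot\mathrm{polylog}(\xi)$ qubits and has depth $k\cdot\mathrm{polylog}(\xi)$. Running each layer in $\mathrm{polylog}(\xi)$ rounds leaves enough idle qubits to borrow in every round. ∎

### B.4 Proof of Theorems 1 and 2

**Theorem 1.** Choose $\xi=2\cdot3^l=\Theta(\log(nk/\varepsilon))$, with a large enough constant. Let $m$ be the largest power of $a$ with $2\xi m\le n$, taking $a=2$ on the line. Make the blocks nearly equal in size, and made of whole sites in model (c).

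By Lemmas 1 and 2 and Theorem 3, the error is $O(k^2\sqrt n\,2^{-\xi/44})\le\varepsilon$. The output state of a $k$-query experiment is a sum of terms, each involving at most $2k$ values of each function. Replacing the functions by $2k$-wise independent ones therefore leaves the average output unchanged.

Adding the depths in Lemmas 2 and 3 gives all three items. In model (c), a layer of two-qubit gates costs $O(1)$ layers of two-site gates, which affects only the additive term. ∎

**Theorem 2.** Take $\xi=\Theta(\log^2n)$. Theorem 3 then gives negligible error for every polynomial number of queries. Replace the $6m$ functions by independent PRFs with $\lambda=\mathrm{polylog}(n)$, chosen so that $\lambda$ exceeds all input and output lengths and $\lambda^\gamma\ge\log^2n$.

We change one function at a time, simulating the remaining random functions by $2k$-wise independent ones. This hybrid argument shows that the replacement is undetectable in polynomial time. Each PRF has depth $\Delta=\mathrm{poly}(\log\log n)$ and uses $\mathrm{polylog}(n)$ ancillas. This proves item 1.

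For item 2 we use the theorem of Ben-Or and Cleve [19]. For a depth-$\Delta$ formula $F$ over $\mathbb F_2$, it gives at most $4^\Delta$ CNOT and Toffoli gates on three work bits that add $r_2F(x)$ to $r_1$. The gates leave $x$, $r_2$ and $r_3$ unchanged, whatever their initial values.

Run this circuit, flip $r_2$, run it again, and flip $r_2$ back. This adds $F(x)$ to $r_1$ using two borrowed bits. With the key hard-wired, the local layers have depth $2^{O(\Delta)}\mathrm{poly}(\xi)=n^{o(1)}$ on the line. ∎

### B.5 Proof of Proposition 1

Prepare $U^\dagger\mathsf X_1U|0^n\rangle$ and measure one qubit. For Haar-random $U$, the average state has weight $1/(N+1)$ on $|0^n\rangle$ and is maximally mixed on the orthogonal complement. Every qubit therefore reads 1 with probability $N^2/(2(N^2-1))>1/2$.

For a circuit of depth $d$, with or without ancillas, qubits outside the light cone of qubit 1 read 0 with certainty. In models (a)–(c), measure a uniformly random qubit. It reads 1 with probability at most $2a^d/n$, so error at most $1/2$ requires $2a^d\ge n/4$. On the line, measure qubit $n$, which lies outside the cone when $d<n-1$. Both tests are efficient, so the bounds also apply to PRUs. ∎
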